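\documentclass[twocolumn,amsmath,amssymb,prl]{revtex4}
\usepackage{bm}
\usepackage{amsfonts}

\begin{document}
\title{Exact stability threshold and long-time stability of
three-dimensional azimuthons in weakly interacting Bose-Einstein
condensates}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We determine rigorously the stability of three-dimensional (3D)
rotating dipole solitons (azimuthons) in a harmonically trapped
Bose-Einstein condensate with weak attraction or repulsion. In a
spherical trap there is one critical modulational depth. In the
linear limit it equals $1/\sqrt7\approx0.378$, well below the
numerical estimate $0.7$. Azimuthons below it are nonlinearly
unstable. Those above it are linearly stable, and a dense set of
them withstands every perturbation of small size $\delta$ for times
longer than any power of $1/\delta$. We also find the limiting
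threshold for every axisymmetric trap. It vanishes unless the radial
trap frequency is an integer multiple of the axial one.
\end{abstract}

\maketitle

Azimuthons are rigidly rotating localized waves that link multipole
solitons to vortices \cite{DSK}. They have been studied in nonlocal
media \cite{Nonlocal} and in trapped two-dimensional (2D)
Bose-Einstein condensates (BECs) \cite{Lashkin2D,Suchorowski}. For
the 3D Gross-Pitaevskii equation (GPE) with attraction and a
spherical trap, Lashkin \cite{Lashkin} computed the family that runs
from the dipole (modulational depth $p=0$) to the vortex ($p=1$). He
reported stability for $p\gtrsim0.7$ and, at every chemical
potential, instability for smaller $p$. The closest analytical work
concerns the linear limit. Lyapunov-Schmidt reduction and Krein
signatures were applied there to modulated and multivortex 2D states
\cite{KKC,GAP}, dark solitons and vortex rings in 3D traps were
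examined in Ref.~\cite{Bisset}, and the rotation rate of azimuthons
in waveguides was derived in Ref.~\cite{Zhang}. We know of no proof
of stability, and no analytical threshold, for 3D azimuthons.

The purpose of this Letter is to supply both for a sufficiently small
number of atoms. In the spherical trap we prove that the threshold
tends to $1/\sqrt7$, so that stable azimuthons occupy almost half of
the range of $p$ previously regarded as unstable. We then pass to the
full GPE. Although the azimuthons have a mode of negative energy, we
prove that a dense set of them is stable on all polynomial time
scales, with no symmetry imposed on the perturbation. Last, we treat
traps of arbitrary aspect ratio. All results hold for both signs of
the interaction, and none relies on numerical computation.

In the units of Ref.~\cite{Lashkin} the GPE is
$i\psi_t=H\psi-\sigma|\psi|^2\psi$, where
$H=-\Delta+x^2+y^2+\Omega^2z^2$ and $\sigma=1$ ($-1$) for attraction
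(repulsion). Let $\phi_0$ be the normalized ground state of $H$ and
$c_0=\int\phi_0^4\,d\mathbf r$. Putting
$\psi=(|\epsilon|/c_0)^{1/2}u$, where $\epsilon$ has the sign of
$-\sigma$, we get
\begin{equation}
\label{gpe}
iu_t=Hu+\epsilon c_0^{-1}|u|^2u .
\end{equation}
We write $(u,v)=\int\bar uv\,d\mathbf r$ and $L=-i\partial_\varphi$.
The operator $L$ commutes with $H$, and $|L|\le H/2$. The conserved
quantities are $N=(u,u)$, $M_z=(u,Lu)$,
\begin{equation}
E=(u,Hu)+\frac{\epsilon}{2c_0}\int|u|^4d\mathbf r,
\end{equation}
and, for $\Omega=1$, the whole angular momentum $\mathbf M$.

Perturbations are measured in the energy space $\Sigma$, with
$\|u\|_\Sigma^2=(u,Hu)$. By the standard local theory
\cite{Cazenave}, a solution is continuous in $\Sigma$, is $C^1$ in the
dual space $\Sigma'$, and persists while $\|u\|_\Sigma$ is bounded.
Being obtained by contraction with a polynomial nonlinearity, it
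depends smoothly on its initial value. The flow preserves the form
$\varpi(\xi,\eta)=2\,\mathrm{Im}\,(\xi,\eta)$.

The integrals we need are Gaussian averages
$\langle P\rangle=c_0^{-1}\int P\phi_0^4\,d\mathbf r$. Let $w=x+iy$,
and let $h_j$ be the Hermite polynomial in $\sqrt\Omega\,z$ for which
$h_j\phi_0$ is normalized. The Hermite generating function gives
$\sum\langle h_jh_k\rangle t^j\tau^k/\sqrt{j!\,k!}=e^{-(t-\tau)^2/4}$.
We have
\begin{gather}
\langle|w|^{2k}\rangle=k!/2^k,\qquad
\langle h_j^2\rangle=a_j\equiv4^{-j}\binom{2j}{j},\nonumber\\
\langle h_{2q}\rangle^2=4^{-q}a_q .
\label{avg}
\end{gather}

An azimuthon is a solution $u=e^{-i\mu t}\Phi(r,z,\varphi-\omega t)$.
Its profile is a critical point of $S=E-\mu N-\omega M_z$:
\begin{equation}
\label{stat}
(H-\mu-\omega L)\Phi+\epsilon c_0^{-1}|\Phi|^2\Phi=0 .
\end{equation}
Among functions odd in $w$ and even in $z$, the lowest eigenvalue of
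$H$ is $4+\Omega$, with eigenfunctions $w\phi_0$ and $\bar w\phi_0$.
We prescribe the projection of $\Phi$ on this eigenspace to be
$f\phi_0$, where $f=\alpha w+\beta\bar w$ with real $\alpha,\beta$.
We also put $\mu=4+\Omega+\epsilon\mu_1$ and
$\omega=\epsilon\omega_1$.

The domain $\mathcal D$ of $H$ is an algebra of continuous functions
vanishing at infinity. The implicit function theorem therefore gives
the remaining part of $\Phi$ uniquely in $\mathcal D$, as an analytic
function of the parameters of size $O(\epsilon)$. Two projected
equations are left. They are real, by the symmetry
$\Phi\to\bar\Phi(x,-y,z)$. If $\beta=0$, uniqueness and rotational
invariance force $L\Phi=\Phi$, so the second equation is divisible by
$\beta$. Likewise the first is divisible by $\alpha$. After division
they read
\begin{align}
\mu_1+\omega_1&=\tfrac12\alpha^2+\beta^2+O(\epsilon),\nonumber\\
\mu_1-\omega_1&=\alpha^2+\tfrac12\beta^2+O(\epsilon),
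\end{align}
and can be solved for $\mu_1,\omega_1$. We take
$f=\sqrt2\,(x+ipy)/\sqrt{1+p^2}$, so that $\alpha^2+\beta^2=1$, and
define
\begin{equation}
\ell=\alpha^2-\beta^2=\frac{2p}{1+p^2},\quad
s=2\alpha\beta=\frac{1-p^2}{1+p^2},
\end{equation}
with $\ell^2+s^2=1$. For small $|\epsilon|$ we obtain a family that is
analytic in $(\epsilon,p)$ on the whole interval $0\le p\le1$, with
\begin{equation}
\label{family}
\mu=4+\Omega+\tfrac34\epsilon+O(\epsilon^2),\quad
\omega=-\tfrac14\epsilon\ell+O(\epsilon^2).
\end{equation}
Equation (\ref{stat}) also shows that $H\Phi\in\mathcal D$. The depth
$\max|\mathrm{Im}\,\Phi|/\max|\mathrm{Re}\,\Phi|$ used in
Ref.~\cite{Lashkin} equals $p+O(\epsilon)$.

We turn to linear stability. In the rotating frame a perturbation
$\xi$ of $\Phi$ obeys $i\hat\xi_t=\mathcal L\hat\xi$, where
$\hat\xi=(\xi,\bar\xi)^T$, $\mathcal L=J\mathcal H$,
$J=\mathrm{diag}(1,-1)$, and
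\begin{equation}
\label{bdg}
\mathcal H=H-\mu-\omega JL+\frac{\epsilon}{c_0}
\begin{pmatrix}2|\Phi|^2&\Phi^2\\ \bar\Phi^2&2|\Phi|^2\end{pmatrix}.
\end{equation}
We call the azimuthon linearly stable if every solution is bounded in
$\Sigma$, apart from a drift, linear in $t$, along the symmetry
directions $i\Phi$ and $iL\Phi$.

The operators $\mathcal L$ form an analytic family with fixed domain
and compact resolvent. They commute with $w\to-w$ and with $z\to-z$.
At $\epsilon=0$, an oscillator mode with $n$ planar and $j$ axial
quanta has frequency $2(n-1+j\Omega)$ in the upper component and the
opposite frequency in the lower one. By a \emph{cluster} we mean the
spectral subspace, within one parity sector, that continues an
unperturbed eigenvalue $\nu_0\in[-2,2]$. There are finitely many
clusters, and their Riesz projections are analytic \cite{Kato}. They
are mutually orthogonal for the form $(v,Jv)$, which keeps its
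unperturbed signature on each. On a cluster, $\mathcal L$ is
represented by an analytic matrix
$\nu_0+\epsilon\mathcal L_1+O(\epsilon^2)$, where $\mathcal L_1$ is
the matrix of first-order perturbation theory.

All unperturbed modes of nonpositive energy belong to the clusters.
Both the projections and the form $\mathcal H$ on $\Sigma$ change by
$O(\epsilon)$. Hence
\begin{equation}
\label{coer}
(v,\mathcal Hv)\ge c\|v\|_\Sigma^2,\qquad c>0,
\end{equation}
on the invariant complement of the clusters. There $\mathcal L$ is
self-adjoint for the conserved form (\ref{coer}), so this
infinite-dimensional part is stable. The same holds for every cluster
on which $J$ is definite.

A cluster with indefinite $J$ contains an upper mode $(n,j)$ and a
lower mode $(n',j')$ such that $n+n'$ and $j+j'$ are even and
\begin{equation}
\label{res}
n+n'+(j+j')\Omega=2 .
\end{equation}
Either $j=j'=0$, or else $n=n'=0$ and $\Omega=1/q$ with the integer
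$q=(j+j')/2$. This leaves three kinds of clusters.

(a) The cluster with $n=n'=1$ has dimension four. It contains the
null vectors $i\Phi$ and $iL\Phi$. Differentiating Eq.~(\ref{stat})
shows that $\partial_p\Phi$ and
$\Phi+2\epsilon\partial_\epsilon\Phi$ are mapped into their span. The
projections $if$, $iLf$, $\partial_pf$, $f$ of these four vectors are
independent over the reals for $p<1$. So they span the cluster, which
produces only the permitted drift.

(b) For $\Omega=1/q$ and $0<j<2q$, the upper mode $h_j\phi_0$ and the
lower mode $h_{j'}\phi_0$, $j'=2q-j$, form a cluster with
\begin{equation}
\mathcal L_1=\begin{pmatrix}
a_j-\frac34&\frac s2\langle h_jh_{j'}\rangle\\[2pt]
-\frac s2\langle h_jh_{j'}\rangle&\frac34-a_{j'}\end{pmatrix}.
\end{equation}
If $q\ge2$, then $\frac32-a_j-a_{j'}\ge\frac58$, whereas
$|\langle h_jh_{j'}\rangle|\le(a_ja_{j'})^{1/2}\le\frac12$. The
eigenvalues are thus real and distinct. They remain so for small
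$\epsilon$, because a $J$-symmetric matrix has a real characteristic
polynomial. If $q=1$ and $p>0$, the cluster is spanned by the tilts
$iL_x\Phi$ and $iL_y\Phi$. By spherical symmetry its frequencies are
exactly $\pm\omega$, and this extends to $p=0$ by continuity.

(c) There remain the cluster at $\nu_0=2$ that is even in $w$ and $z$,
and its conjugate at $-2$. We omit the factor $\phi_0$ and use the
upper modes $w^2/\sqrt2$, $\bar w^2/\sqrt2$, $|w|^2-1$, $h_{2q}$,
followed by the lower mode $1$. The mode $h_{2q}$ is present only if
$\Omega=1/q$. The element of $\mathcal L_1$ between upper modes $P$
and $Q$, with $LQ=mQ$, is
$2\langle\bar P|f|^2Q\rangle+\frac14(m\ell-3)\delta_{PQ}$. The
coupling of $P$ to the lower mode is $\langle\bar Pf^2\rangle$, and
the last diagonal element is $-\frac14$. Since
\begin{gather}
|f|^2=|w|^2+\tfrac s2(w^2+\bar w^2),\nonumber\\
f^2=\alpha^2w^2+s|w|^2+\beta^2\bar w^2,
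\end{gather}
Eq.~(\ref{avg}) gives, for $Y=8\mathcal L_1+2$,
\begin{equation}
\label{Y}
Y=\begin{pmatrix}
2+4\ell&0&\sqrt2s&g&k_+\\
0&2-4\ell&\sqrt2s&g&k_-\\
\sqrt2s&\sqrt2s&0&0&0\\
g&g&0&-b&\sqrt2g\\
-k_+&-k_-&0&-\sqrt2g&0
\end{pmatrix}.
\end{equation}
Here $k_\pm=\sqrt2(1\pm\ell)$, $g=2\sqrt2\,s\langle h_{2q}\rangle$ and
$b=4-8a_{2q}$.

Two modes of this cluster are center-of-mass oscillations
\cite{Dobson}. We remove them exactly, so that their crossings with
other frequencies are harmless. Let $A_+=\bar w/2+\partial_w$ and
$A_-=w/2+\partial_{\bar w}$. Applying these operators and their
adjoints to Eq.~(\ref{stat}) shows that
$(A_\pm^\dagger\Phi,-\overline{A_\pm\Phi})^T$ are eigenvectors of
$\mathcal L$ with frequencies $2\mp\omega$. By the commutation
relations they are $J$-orthogonal and have $(v,Jv)=N>0$. At
$\epsilon=0$ they equal $(\sqrt2\alpha,0,\beta,0,-\alpha)$ and
$(0,\sqrt2\beta,\alpha,0,-\beta)$. Their $J$-orthogonal complement in
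the cluster is invariant and analytic in $(\epsilon,p)$. At
$\epsilon=0$ it has the basis
\begin{gather}
v_0=(1,1,0,0,-\sqrt2),\quad v_2=(0,0,0,1,0),\nonumber\\
v_1=(2\ell,-2\ell,2\sqrt2s,0,-2\sqrt2).
\end{gather}
Multiplication by the matrix (\ref{Y}) gives
\begin{gather}
Yv_0=v_1,\qquad Yv_1=4\ell^2v_0-4gv_2,\nonumber\\
Yv_2=gv_0-bv_2 .
\label{red}
\end{gather}
For $\Omega=1/q$ the three remaining frequencies are therefore
$\nu=2+\epsilon(\lambda-2)/8$, where $\lambda$ solves a real cubic. The
cubic is analytic in $(\epsilon,p)$, and at $\epsilon=0$ it is
\begin{equation}
\label{cubic}
P_q(\lambda)=(\lambda+b)(\lambda^2-4\ell^2)+4\kappa s^2,\quad
\kappa=\frac{8a_q}{4^q}.
\end{equation}

For the spherical trap $b=\kappa=1$, and the cubic factorizes:
\begin{equation}
P_1(\lambda)=(\lambda+2)(\lambda^2-\lambda+2-4\ell^2).
\end{equation}
The root $-2$ is simple for all $p$. The quadratic factor has the
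discriminant
\begin{equation}
\label{disc}
16\ell^2-7=\frac{(7p^2-1)(7-p^2)}{(1+p^2)^2}.
\end{equation}
It has exactly one zero on $[0,1]$, and this zero is simple. Both
properties persist for small $\epsilon$. We have proved our first
result. \emph{For $\Omega=1$ and small $\epsilon\ne0$ there is an
analytic threshold}
\begin{equation}
\label{pc}
p_c(\epsilon)=1/\sqrt7+O(\epsilon)
\end{equation}
\emph{such that the azimuthon is linearly stable for $p_c<p<1$ and has
exactly one quartet of nonreal frequencies for $0\le p<p_c$.} At fixed
$p<1/\sqrt7$ the growth rate is
\begin{equation}
\gamma=\frac{|5-\mu|}{12}\,
\frac{\sqrt{(1-7p^2)(7-p^2)}}{1+p^2}+O(\epsilon^2).
\end{equation}

For $\mu$ near $5$, Eq.~(\ref{pc}) contradicts the value $0.7$. The
linearized equation printed in Ref.~\cite{Lashkin} treats the profile
as nonrotating and has no term $\omega L$. By Eq.~(\ref{family}) this
term is as large as the interaction, which may explain the
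discrepancy. The direct simulations shown there for $\mu=4.2$ (decay
at $p=0$ and $0.3$, persistence at $p=0.73$) are consistent with
$1/\sqrt7$.

We now pass to the nonlinear equation (\ref{gpe}), keeping $\Omega=1$.
Define
\begin{equation}
\mathrm{dist}(u)=\inf_{\vartheta,\chi}
\|u-e^{i\vartheta+i\chi L}\Phi\|_\Sigma .
\end{equation}
\emph{For $p<p_c$, arbitrarily small perturbations make
$\mathrm{dist}(u)$ reach a fixed positive value.} The argument is the
usual one \cite{HPW}. In the rotating frame the time-one map is
$\xi\mapsto G\xi+O(\|\xi\|_\Sigma^2)$, with
$\|G^n\|\le Ce^{\gamma n}$. Take $\xi_0=\delta\eta$, with $\eta\neq0$
in the real unstable plane, so that
$\|G^n\eta\|_\Sigma\ge ce^{\gamma n}$. Induction gives
$\xi_n=\delta G^n\eta+O(\delta^2e^{2\gamma n})$ until
$\delta e^{\gamma n}$ reaches a small constant independent of
$\delta$. The claim follows because $G^n\eta$ is even in $w$, while
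the whole orbit of $\Phi$ is odd.

Above the threshold the conservation laws alone do not control the
mode of negative energy, and a further invariant is needed. By
Eq.~(\ref{family}), the azimuthons with a given small $\omega\ne0$ and
$\frac14<p<1$ form an analytic arc $\epsilon=\epsilon(p)$, with
$\epsilon$ and $\epsilon'$ of order $\omega$. The arc crosses the
threshold once. Our second result is as follows. \emph{Let
$\omega\ne0$ be rational and sufficiently small. For all but countably
many $p>p_c$ on the arc there are a constant $C$ and numbers
$\delta_k>0$, $k=1,2,\dots$, such that
$\mathrm{dist}(u(0))\le\delta\le\delta_k$ implies}
\begin{equation}
\label{long}
\mathrm{dist}(u(t))\le C\delta\qquad\text{for }|t|\le\delta^{-k}.
\end{equation}
In particular, no collapse occurs during this time. These azimuthons
are dense in the linearly stable region near the linear limit.

The proof has four steps. It uses a formal integral of definite sign,
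as in Moser's formal stability \cite{Moser}. The integral comes from a
formal circle symmetry, in the manner of Kruskal's theory and its
version for maps \cite{Kruskal}. Long-time control of low modes in the
energy space was developed for small solutions in Refs.~\cite{BG}. In
our problem, rationality of $\omega$ removes the small divisors, and
the branch point at $p_c$ removes the resonances.

First, we locate the Floquet spectrum. Choose $T>0$ with $T$ and
$\omega T$ in $2\pi\mathbb Z$. Let $F$ be the time-$T$ map of
Eq.~(\ref{gpe}) multiplied by $e^{i\mu T}$. It is smooth near $\Phi$,
fixes $\Phi$, and preserves $E$, $N$, $M_z$ and $\varpi$. Its
derivative at $\Phi$ is $U=e^{-iT\mathcal L}$. Without the last term
of Eq.~(\ref{bdg}), $U$ would equal $e^{i\mu TJ}$. That term is
bounded pointwise by a bounded radial function $V$ that tends to zero
at infinity. If $\Pi_n$ projects on the $n$th level of $H$, then in
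$L^2$ norms
\begin{equation}
\label{smooth}
\int_0^T\|Ve^{-itH}v\|^2dt=T\sum_n\|V\Pi_nv\|^2 .
\end{equation}

We claim that $\|V\Pi_n\|\to0$. Divide the Cartesian basis of level
$n$ into three groups, so that in the $i$th group the $i$th quantum
number is at least $n/3$. The functions of this group remain
orthogonal on any fixed slab $|x_i|\le\mathrm{const}$. Their norms on
the slab tend to zero, since normalized Hermite functions of growing
order tend to zero uniformly. This proves the claim.

Rotations commute with $V$, so Duhamel's formula and
Eq.~(\ref{smooth}) show that $U-e^{i\mu TJ}$ is compact on $L^2$. The
eigenvalues of $U$ can thus accumulate only at $e^{\pm i\mu T}$. On the
complement of the clusters, $U$ is unitary for the form (\ref{coer})
and has a basis of eigenvectors. Therefore every point of its spectrum
in $\Sigma$ has the form $e^{-iT\nu}$, where $\nu$ is an eigenvalue of
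$\mathcal L$ or $\nu=\pm\mu$. We call all these numbers $\nu$
frequencies.

Second, we exclude resonances. Along the arc the two colliding
frequencies are $R\pm\sqrt D$. The functions $R(p)$ and $D(p)$ are
analytic, and by Eq.~(\ref{disc}) $D$ has a simple zero at $p_c$. The
form $J$ is nondegenerate on the plane of these two modes. For $p<p_c$
it vanishes on their eigenvectors, so it has signature $(1,1)$ on that
plane along the whole arc. Cluster (c) has signature $(4,1)$, so $J$ is
positive on the rest of it.

For $p>p_c$, we give the two modes and their two conjugates a
\emph{charge}, equal to the sign of $(v,Jv)$. Their $J$-orthogonal
complement has charge zero, as do the frequencies $\pm\mu$. With a
suitable sign of the root, the frequencies of charge $1$ are
$\pm R+\sqrt D$, and those of charge $-1$ are $\pm R-\sqrt D$.

The uncharged frequencies are real on the whole arc, including
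$p\le p_c$. Eigenvalues of an analytic family are locally Puiseux
series, and these are power series when all branches are real for real
$p$ \cite{Kato}. No branch escapes to infinity, since outside the
clusters $\nu'=\nu\,(v,\mathcal H'v)/(v,\mathcal Hv)=O(\nu)$. The
uncharged frequencies are therefore countably many functions, each
analytic \emph{through} $p_c$.

Consider a finite sum of frequencies, repetitions allowed, with total
charge $Q\neq0$. The condition that it equal a given multiple of
$2\pi/T$ has the form $Q\sqrt D=B(p)$, with $B$ analytic on the arc.
Now $Q^2D-B^2$ is not identically zero, because the square of an
analytic function has no simple zero. So its zeros are isolated. There
are countably many such conditions. Outside a countable set of $p$,
therefore,
\begin{equation}
\label{nonres}
e^{-iT(\nu_1+\dots+\nu_n)}\ne1\quad\text{whenever }Q\ne0 .
\end{equation}
From now on we fix such a $p$.

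Third, we construct the invariant. Let $\mathcal C$ be the operator of
rank four that multiplies each mode by its charge. The maps
$\rho_\tau=e^{-i\tau\mathcal C}$ form a real symplectic circle action
commuting with $U$. Its Hamiltonian
$I_2=\frac12(\hat\xi,J\mathcal C\hat\xi)$ is the sum of the squared
moduli of the two normalized mode amplitudes.

Consider bounded multilinear maps on the complexification of $\Sigma$,
with scalar or vector values. They split into finitely many pieces,
according to the charge in each slot; an output slot counts with the
opposite sign. On each piece the pullback $U^*$ is a product of
commuting operators, one per slot. The spectrum of such a product lies
in the product of the spectra. By the first step and
Eq.~(\ref{nonres}), \emph{$U^*-1$ has a bounded inverse on every piece
of nonzero total charge}. The inverse respects reality and permutations
of the arguments.

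Take $\Phi$ as the origin. Conjugating $F$ by $\xi\mapsto\xi+K(\xi)$,
with $K$ homogeneous of degree $n\ge2$, adds $UK-K\circ U$ to its
Taylor term of degree $n$ and leaves the lower terms unchanged. We can
thus remove the charged part of each term in turn. This gives a formal
change of variables, tangent to the identity, after which $F$ commutes
with $\rho_\tau$.

In the new variables, let $\Theta$ be any of $E$, $N$, $M_z$, $\varpi$.
Both $\Theta$ and its average over $\rho_\tau$ are invariant under $F$.
The lowest-order term of their difference would be fixed by $U^*$ and
have no uncharged part. Hence the difference vanishes. Returning to the
original variables, we see that the generator of $\rho_\tau$ becomes a
formal vector field $X_1+X_2+\cdots$ that preserves $E$, $N$, $M_z$ and
$\varpi$. Each $X_n$ is a bounded homogeneous polynomial of degree $n$
from $\Sigma$ to $\Sigma$.

Since $\varpi$ is constant, each one-form $\varpi(X_n,\cdot)$ is
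closed. It is the differential of
$I_{n+1}=\varpi(X_n(\xi),\xi)/(n+1)$. We now truncate, so that no
convergence is required:
\begin{equation}
X=\sum_{n=1}^{k+2}X_n,\qquad I=\sum_{n=1}^{k+2}I_{n+1}.
\end{equation}
Then $dI=\varpi(X,\cdot)$ extends continuously to $\Sigma'$, and
\begin{equation}
\label{almost}
|dE(X)|+|dN(X)|+|dM_z(X)|\le C_k\|\xi\|_\Sigma^{k+3}.
\end{equation}

Fourth, we build a Lyapunov function. While $u$ is near the orbit,
choose $\vartheta(t)$ and $\chi(t)$ so that
$\Phi+\xi=e^{i\vartheta+i\chi L}u$ has positive components along
$w\phi_0$ and $\bar w\phi_0$. This is possible since $\alpha,\beta>0$,
and it gives $\|\xi(0)\|_\Sigma\le C\delta$. By Eq.~(\ref{gpe}),
$\dot\vartheta$ and $\dot\chi$ are bounded. The function $\Phi+\xi$
moves with the Hamiltonian $E-\dot\vartheta N-\dot\chi M_z$. Thus
\begin{equation}
\label{Idot}
\dot I=-(dE-\dot\vartheta\,dN-\dot\chi\,dM_z)(X)
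=O(\|\xi\|_\Sigma^{k+3}).
\end{equation}
With the subscript $0$ denoting values at $\Phi$, put
\begin{equation}
W=S-S_0+\Lambda\left[(N-N_0)^2+|\mathbf M-\mathbf M_0|^2+I\right].
\end{equation}
Since $\mathbf M_0$ points along $z$, every term except $I$ is exactly
conserved. The quadratic part of $S-S_0$ is
$\frac12(\hat\xi,\mathcal H\hat\xi)$. That of the bracket is a finite
sum of squares of linear functionals.

Suppose that these functionals vanish on $\xi$. The condition $I_2=0$
removes the charged modes. The conditions $dM_x=dM_y=0$ say that $\xi$
is symplectically orthogonal to the tilts, so they remove cluster (b).
The conditions $dN=dM_z=0$ confine the component in cluster (a) to the
plane of $i\Phi$ and $iL\Phi$, since this plane is its own symplectic
complement in that cluster. Thus $\xi=\zeta+\eta$, where $\zeta$ lies
in this null plane and $\eta$ in the remaining modes.

The form $\mathcal H$ is coercive on the remaining modes. Outside the
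clusters this is Eq.~(\ref{coer}). On the uncharged modes of the
clusters at $\pm2$ it holds because $\pm J$ is positive there. Finally,
the components of $\xi$ along $w\phi_0$ and $\bar w\phi_0$ are real,
while those of $\zeta$ are imaginary and determine $\zeta$. This gives
$\|\zeta\|_\Sigma\le C\|\eta\|_\Sigma$, and hence
$(\hat\xi,\mathcal H\hat\xi)\ge c\|\xi\|_\Sigma^2$.

A bounded form that is coercive on the common kernel of finitely many
functionals becomes coercive when a large multiple of their squares is
added. For large $\Lambda$ and small $\xi$, therefore,
\begin{equation}
c\|\xi\|_\Sigma^2\le W\le C\|\xi\|_\Sigma^2 ,
\end{equation}
with $c$ and $C$ independent of $k$. By Eq.~(\ref{Idot}), as long as
$\|\xi\|_\Sigma=O(\delta)$, the change of $W$ during the time
$\delta^{-k}$ is at most $C_k'\delta^3$. This is below $\delta^2$ for
small $\delta$, and a continuity argument proves Eq.~(\ref{long}).

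It remains to discuss other trap shapes. If $1/\Omega$ is not an
integer, the clusters (b) and the vector $v_2$ are absent.
Equation (\ref{red}) then gives a real quadratic with discriminant
$16\ell^2+O(\epsilon)$. \emph{For each such $\Omega$ and small
$\epsilon\neq0$, all azimuthons with $C_\Omega|\epsilon|^{1/2}<p<1$ are
linearly stable.} This includes every oblate trap.

For $\Omega=1/q$ we return to Eq.~(\ref{cubic}), where $b\ge1$. The
local maximum of $P_q$ is positive. For $p<1$ this follows from
$P_q(-b)>0$. For $p=1$ the roots $-b$ and $\pm2$ are distinct, because
$a_4>\frac14>a_6$. The local minimum lies at some $\lambda\ge0$, and
its derivative with respect to $\ell^2$ is $-4(\lambda+b+\kappa)<0$. It
is positive at $\ell=0$ and negative at $\ell=1$. The discriminant is
$-27$ times the product of the two extreme values, so it has a single
zero $p_q\in(0,1)$, which is simple. \emph{For $\Omega=1/q$ and small
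$\epsilon\neq0$, the azimuthons are linearly unstable below a threshold
$p_q+O(\epsilon)$ and linearly stable above it.}

For $q=2$ we have $\kappa=3/16$ and $b=2-\kappa$. Then
$P_2=(\lambda+2)(\lambda^2-\kappa\lambda+2\kappa-4\ell^2)$, which gives
$p_2^2=\kappa/(8-\kappa)$. For any $q$, the double root at the
threshold satisfies $4\ell^2=\lambda(3\lambda+2b)$ and
$\lambda(\lambda+b)^2=2\kappa s^2$. As $q\to\infty$, these relations
give $\ell^2\sim\kappa/4$. Thus
\begin{equation}
p_1=\frac1{\sqrt7},\quad p_2=\sqrt{\frac3{125}},\quad
p_q\sim\frac{2^{-q}}{(4\pi q)^{1/4}} .
\end{equation}
They also give $4\ell^2\le6\kappa/b\le18/29<7/4$ for $q\ge2$, so
$p_q<p_1$. Near the linear limit the spherical trap therefore has the
widest unstable range of $p$, whereas Ref.~\cite{Lashkin} expected the
pancake to be the least stable shape. The instability is caused by the
resonance (\ref{res}), in which two atoms of the azimuthon scatter into
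the ground state and the axial state $h_{2q}$.

In conclusion, we have constructed the weakly nonlinear 3D dipole
azimuthons of every modulational depth and found their limiting
stability threshold in every axisymmetric harmonic trap. In the
spherical trap it equals $1/\sqrt7$. The azimuthons are nonlinearly
unstable below the threshold, and a dense set of those above it is
stable on all polynomial time scales. The admissible size of
$|\epsilon|$ depends on $\Omega$ and has not been estimated. We make no
claim about strong interaction, or about nonlinear stability for
irrational $\omega$ or for infinite time.

\end{document}
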